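\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal{D}^{\gamma}_{\mathbf{X},\alpha}([s,t])}

\begin{document}
\title[A short proof of the mild rough Gronwall lemma]{A short proof of the
mild rough Gronwall lemma with applications to integrable bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the mild rough Gronwall lemma of
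Blessing Neam\c tu, Ghani Varzaneh and Seitz for non-autonomous parabolic rough
partial differential equations. A geometric mean of two elementary bounds shows
that the rough convolution is sublinear in the norm of the solution. The
estimate therefore closes on the whole time interval at once. The resulting
bound is polynomial in the rough path norm. It implies the original inequality
with its explicit constants, and it yields moments of all orders without
assumptions on a Cameron--Martin space.
\end{abstract}
\maketitle

\noindent{\bf Keywords}: rough partial differential equations, mild Gronwall
lemma, a-priori bounds.\\
{\bf Mathematics Subject Classification (2020)}: 60L20, 60L50, 37H10.

\tableofcontents

\section{Introduction}

This note concerns a-priori bounds for mild solutions of
\begin{equation}\label{eq}
 \mathrm{d}u_t=[A(t)u_t+F(t,u_t)]\dd t+G(t,u_t)\dd\mathbf{X}_t
\end{equation}
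on a scale of Banach spaces. The operators $A(t)$ generate a parabolic
evolution family, $F$ grows at most linearly, $G$ is bounded, and $\mathbf X$ is
a $\gamma$-H\"older rough path with $\gamma\in(\frac13,\frac12]$. Blessing
Neam\c tu, Ghani Varzaneh and Seitz \cite[Lemma 4.2]{BGS25} proved a Gronwall
inequality for the controlled rough path norm of $u$. It is a counterpart, for
mild solutions, of the rough Gronwall lemma of \cite{DGHT19}.

Their proof follows the scheme of Hesse and Neam\c tu \cite{HN22}. Mapping
properties of the rough convolution and of the composition with $G$, in spaces
of controlled rough paths, give an estimate that is linear in the norm of $u$.
This estimate closes only on short intervals. It is therefore iterated along a
grid, and the local norms are then glued together. Each step costs a factor, so
the bound grows exponentially in a power of the rough path norm.

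The proof below needs neither these mapping properties nor the iteration and
gluing. Let $N$ be the size of the solution. Inserting one point into a Riemann
sum for the rough convolution, in an interval of length $h$, produces an error
of order $Nh^{3\gamma}$ by Taylor's formula. Since $G$ is bounded, the same
error is also of order $h^\gamma$. Hence it is of order
$N^\theta h^{\gamma+2\gamma\theta}$, which is still summable for some
$\theta<1$. The drift is handled by the classical Gronwall lemma, and we arrive
at an inequality
\[
 N\le H\,(|u_s|_\alpha+N^\theta).
\]
This bounds $N$ however large $H$ is. The outcome, Theorem~\ref{thm:main}, is
polynomial in the rough path norm and contains \cite[Lemma 4.2]{BGS25} as
Corollary~\ref{cor:BGS}.

The ingredients have precedents. Dyadic summation is the standard proof of the
mild sewing lemma, see \cite{GT10,GH19,GHN21}. That the relation $u'=G(u)$
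removes the quadratic terms from Taylor's formula was used in
\cite[Lemma 3.6]{HN22}. Absorbing a power less than one of the unknown norm is a
familiar device for Young equations, see for example \cite[Appendix B]{GG22}.
Polynomial bounds under bounded coefficients are known for rough differential
equations \cite[Chapter 8]{FH20} and for the generalized parabolic Anderson model
\cite{CFW24,SZZ24}. Our contribution is the geometric mean above and the
resulting direct proof for \eqref{eq}.

Moment bounds for \eqref{eq} were obtained in \cite{GVR25,BGS25} by adapting the
method of Cass, Litterer and Lyons \cite{CLL13}. This requires a condition on the
Cameron--Martin space of the noise and restricts the spatial regularity lost by
$G$. The latter restriction is lifted in \cite{BGV25}, which treats unbounded
linear $G$. For bounded $G$, a polynomial bound makes both conditions
unnecessary.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:gronwall}
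contains the complete proof. Section~\ref{sec:app}, which is not needed for the
Gronwall lemma, treats the linearized equation and integrable bounds.

\section{Preliminaries. Rough paths and mild solutions}\label{sec:prelim}

We fix $\alpha\in\mathbb R$, $\gamma\in(\frac13,\frac12]$,
$\sigma\in[0,\gamma)$, $\delta\in[0,1)$, a dimension $d$ and an interval
$[s,t]\subset[0,T]$. We abbreviate
\[
 \beta:=\alpha-2\gamma-\sigma .
\]
Let $\mathbf X=(X,\X)$ be a $d$-dimensional $\gamma$-H\"older rough path. With
$X_{a,b}:=X_b-X_a$, Chen's relation reads
$\X_{a,b}-\X_{a,m}-\X_{m,b}=X_{a,m}\otimes X_{m,b}$. We set
\[
 \rho:=\rho_{\gamma,[s,t]}(\mathbf X):=1+[X]_{\gamma}+[\X]_{2\gamma},
\]
where the H\"older seminorms are taken over $[s,t]$.

Let $(E_\eta,|\cdot|_\eta)_{\eta\in\mathbb R}$ be Banach spaces with
$E_{\eta'}\hookrightarrow E_\eta$ for $\eta\le\eta'$. We use the following part
of the hypotheses of \cite{BGS25}.

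\begin{itemize}
\item[\bf(A)] The evolution family generated by $A$ satisfies
$U_{b,a}=U_{b,m}U_{m,a}$ for $a\le m\le b$, and for $a<b$
\begin{align*}
 |U_{b,a}x|_{\eta+\tau}&\le M(b-a)^{-\tau}|x|_\eta, &&\tau\in[0,2],\\
 |(U_{b,a}-\Id)x|_{\eta}&\le M(b-a)^{\tau}|x|_{\eta+\tau}, &&\tau\in[0,1].
\end{align*}
\item[\bf(F)] $F:[0,T]\times E_\alpha\to E_{\alpha-\delta}$ satisfies
$|F(r,x)|_{\alpha-\delta}\le C_F(1+|x|_\alpha)$.
\item[\bf(G)] For $i=0,1,2$, the map
$G(r,\cdot):E_{\alpha-i\gamma}\to E^d_{\alpha-i\gamma-\sigma}$ is twice
continuously Fr\'echet differentiable. The maps $G,\D G,\D^2G$ are bounded by
$C_G$, and $G(\cdot,x),\D G(\cdot,x)$ are $2\gamma$-H\"older with constant $C_G$.
\end{itemize}
Here $\D$ is the derivative in $x$. The estimates in (A) are the usual
consequences of the Kato--Tanabe conditions, as recalled in
\cite[Section 2]{BGS25}. Only finitely many pairs $(\eta,\tau)$ and finitely
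many embeddings occur below, and $M\ge1$ is a common constant for all of them.

For a pair $(y,y')$ let $R^y_{a,b}:=y_b-y_a-y'_aX_{a,b}$. The controlled rough
path norm of \cite{GHN21} is
\[
 \|y,y'\|_{\cD}:=\|y\|_{\infty,\alpha}+\|y'\|_{\infty,\alpha-\gamma}
 +[y']_{\gamma,\alpha-2\gamma}+\sum_{i=1,2}[R^y]_{i\gamma,\alpha-i\gamma},
\]
where $[R]_{\tau,\eta}:=\sup_{s\le a<b\le t}|R_{a,b}|_\eta/(b-a)^\tau$, and
likewise for the increments of $y'$. Given a path $u$, we write
\begin{equation}\label{germ}
 g_r:=G(r,u_r),\qquad g'_r:=\D G(r,u_r)g_r,\qquad
 \xi_{a,b}:=g_aX_{a,b}+g'_a\X_{a,b}.
\end{equation}
In coordinates, $g'_r\X=\sum_{k,l}\D G^k(r,u_r)g^l_r\,\X^{lk}$. The rough
convolution is the limit in $E_\beta$, over partitions $\pi$ of $[a,b]$,
\begin{equation}\label{conv}
 Z_{a,b}:=\lim_{|\pi|\to0}\sum_{[v,w]\in\pi}U_{b,v}\,\xi_{v,w}.
\end{equation}

\begin{definition}\label{def:sol}
A path $u\in C([s,t];E_\alpha)$ solves \eqref{eq} on $[s,t]$ if
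$\|u,g\|_{\cD}<\infty$ and
\begin{equation}\label{mild}
 u_b=U_{b,a}u_a+\int_a^bU_{b,r}F(r,u_r)\dd r+Z_{a,b},\qquad s\le a<b\le t.
\end{equation}
\end{definition}

This is the notion of solution in \cite{BGS25}. It suffices to require
\eqref{mild} for $a=s$, since partitions through $a$ give
$Z_{s,b}=U_{b,a}Z_{s,a}+Z_{a,b}$. Our estimates hold for every solution, and no
existence or uniqueness theorem enters their proofs.

We also recall the classical Gronwall lemma with a weakly singular kernel, see
\cite[Section 7.1]{Hen81}.

\begin{lemma}\label{lem:henry}
Let $\varepsilon\in(0,1]$ and $K,D\ge0$. If $f\ge0$ is bounded and measurable and
$f(b)\le D+K\int_s^b(b-r)^{\varepsilon-1}f(r)\dd r$ on $[s,t]$, then
$f(b)\le2De^{\lambda(b-s)}$ with $\lambda=(2\Gamma(\varepsilon)K)^{1/\varepsilon}$.
\end{lemma}
\begin{proof}
We may assume $K>0$. Then $S:=\sup_be^{-\lambda(b-s)}f(b)$ satisfies
$S\le D+K\Gamma(\varepsilon)\lambda^{-\varepsilon}S=D+S/2$.
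\end{proof}

\section{Rough Gronwall's inequality}\label{sec:gronwall}

\subsection{Dyadic summation}
Let $\xi$ be any $E_\beta$-valued two-parameter function for which the limits
\eqref{conv} exist. For $a<m<b$ put
\[
 \Delta_{a,m,b}:=U_{m,a}(\xi_{a,m}-\xi_{a,b})+\xi_{m,b},\qquad
 Q_{a,b}:=Z_{a,b}-U_{b,a}\xi_{a,b}.
\]
For the Gronwall lemma we need the next statement only with constant $K$.

\begin{lemma}\label{lem:sew}
Let $\mu>\max\{1,2\gamma+\sigma\}$ and let $K:[s,t]\to[0,\infty)$ be
nondecreasing. If $|\Delta_{a,m,b}|_\beta\le K(m)(b-a)^\mu$ for all $a<m<b$,
then for $i=0,1,2$
\[
 |Q_{a,b}|_{\alpha-i\gamma}\le c(M,\mu)\,(b-a)^{i\gamma}
 \int_a^b(b-r)^{\mu-2\gamma-\sigma-1}K(r)\dd r .
\]
\end{lemma}
\begin{proof}
Let $S_n$ be the sum in \eqref{conv} over $2^n$ intervals of equal length
$2\ell_n$, so that $S_0=U_{b,a}\xi_{a,b}$. Summing over their midpoints $m$, we
have $S_{n+1}-S_n=\sum_mU_{b,m}\Delta_{m-\ell_n,m,m+\ell_n}$.
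Put $p:=(2-i)\gamma+\sigma$. The function $(b-r)^{-p}K(r)$ is nondecreasing,
and the intervals $[m,m+\ell_n/2]$ are disjoint. Thus (A) gives
\[
 |S_{n+1}-S_n|_{\alpha-i\gamma}\le M(2\ell_n)^\mu\sum_m(b-m)^{-p}K(m)
 \le2^{\mu+1}M\ell_n^{\mu-1}\int_a^{b-\ell_n/2}(b-r)^{-p}K(r)\dd r .
\]
Now sum over $n$. For fixed $r$ only the indices with $\ell_n\le2(b-r)$
contribute, and for these $\sum\ell_n^{\mu-1}\le c(\mu)(b-r)^{\mu-1}$. Finally,
$(b-r)^{\mu-1-p}\le(b-a)^{i\gamma}(b-r)^{\mu-2\gamma-\sigma-1}$.
\end{proof}

\subsection{The mild Gronwall lemma}

\begin{theorem}\label{thm:main}
Assume {\rm(A)}, {\rm(F)} and {\rm(G)}, and set
\[
 B:=1+C_F+C_G\,\rho,\qquad \Lambda:=1+C_F^{1/(1-\delta)} .
\]
There is $c\ge1$, depending only on $M,\gamma,\sigma,\delta$ and $d$, such that
every solution of \eqref{eq} on $[s,t]$ satisfies
\begin{equation}\label{main}
 \|u,G(\cdot,u)\|_{\cD}\le c\,B^c\,(1+|u_s|_\alpha)\,e^{c\Lambda(t-s)} .
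\end{equation}
\end{theorem}

\begin{proof}
By continuity of the bound in $C_G$, we may assume $C_G>0$. Replace $(G,X,\X)$
by $(G/C_G,\,C_GX,\,C_G^2\X)$, keeping the value of $B$. This leaves $\xi$,
\eqref{mild} and $R:=R^u$ unchanged, and it decreases the norm by at most a
factor $B$. Now (G) holds with constant $1$, and
$[X]_\gamma,[\X]_{2\gamma}\le B^2$.

We write $\lesssim$ for an inequality up to a factor $c\,(B(1+t-s))^c$, with $c$
as in the statement. Throughout, $s\le a<m<b\le t$ and $h:=b-a$, so that
$h^\tau\lesssim h^{\tau'}$ for fixed $\tau\ge\tau'$. The quantity to be bounded
is
\[
 N:=1+\|u\|_{\infty,\alpha}+[R]_{\gamma,\alpha-\gamma}
 +[R]_{2\gamma,\alpha-2\gamma}<\infty .
\]

\smallskip\noindent\emph{Step 1: Taylor's formula.}
By (G) and $\sigma<\gamma$,
\begin{equation}\label{bdd}
 |g_r|_{\alpha-\sigma}+|g'_r|_{\alpha-\gamma-\sigma}\lesssim1 .
\end{equation}
From $u_b-u_a=g_aX_{a,b}+R_{a,b}$ we get
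$|u_b-u_a|_{\alpha-\gamma}\lesssim Nh^\gamma$, and hence
$|g_b-g_a|_{\alpha-\gamma-\sigma}\lesssim Nh^\gamma$. In particular
$\|u,g\|_{\cD}\lesssim N$. Moreover,
\begin{equation}\label{taylor}
 |g'_b-g'_a|_\beta\lesssim Nh^\gamma,\qquad
 |g_b-g_a-g'_aX_{a,b}|_\beta\lesssim Nh^{2\gamma}.
\end{equation}
Both bounds use (G) with $i=2$. The first follows from
\[
 g'_b-g'_a=\big(\D G(b,u_b)-\D G(a,u_a)\big)g_b+\D G(a,u_a)(g_b-g_a).
\]
For the second, put $x:=u_a+g_aX_{a,b}=u_b-R_{a,b}$ and split the expression as
\[
 \big[G(b,u_b)-G(a,u_b)\big]+\big[G(a,u_b)-G(a,x)\big]
 +\big[G(a,x)-G(a,u_a)-\D G(a,u_a)(x-u_a)\big].
\]
The three brackets are bounded by $h^{2\gamma}$,
$|R_{a,b}|_{\alpha-2\gamma}$ and $|g_aX_{a,b}|^2_{\alpha-2\gamma}$, respectively.

\smallskip\noindent\emph{Step 2: the rough convolution is sublinear in $N$.}
Chen's relation gives
\begin{equation}\label{defect}
 \Delta_{a,m,b}=U_{m,a}\big[(g_m-g_a-g'_aX_{a,m})X_{m,b}
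 +(g'_m-g'_a)\X_{m,b}\big]-(U_{m,a}-\Id)\xi_{m,b}.
\end{equation}
By (A) and \eqref{bdd}, the last term is
$\lesssim h^{2\gamma}h^\gamma+h^\gamma h^{2\gamma}$ in $E_\beta$. Together with
\eqref{taylor} this shows $|\Delta_{a,m,b}|_\beta\lesssim Nh^{3\gamma}$. On the
other hand, \eqref{bdd} alone gives $|\xi_{a,b}|_\beta\lesssim h^\gamma$, so
$|\Delta_{a,m,b}|_\beta\lesssim h^\gamma$ by the definition of $\Delta$.

Since $3\gamma>\max\{1,2\gamma+\sigma\}$, we can fix $\theta\in(0,1)$ with
$\mu:=\gamma+2\gamma\theta>\max\{1,2\gamma+\sigma\}$. The weighted geometric
mean of the two bounds is $|\Delta_{a,m,b}|_\beta\lesssim N^\theta h^\mu$.
Lemma~\ref{lem:sew} yields
\begin{equation}\label{sub}
 |Q_{a,b}|_{\alpha-i\gamma}\lesssim N^\theta h^{i\gamma},\qquad i=0,1,2.
\end{equation}

\smallskip\noindent\emph{Step 3: closing the estimate.}
By (A) and \eqref{bdd} we have
$|U_{b,a}\xi_{a,b}|_\alpha\lesssim h^{\gamma-\sigma}\lesssim1$. So \eqref{mild}
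with $a=s$ and \eqref{sub} give
\[
 1+|u_b|_\alpha\le D+MC_F\int_s^b(b-r)^{-\delta}(1+|u_r|_\alpha)\dd r,
 \qquad D\lesssim|u_s|_\alpha+N^\theta .
\]
By Lemma~\ref{lem:henry}, with $\lambda:=(2\Gamma(1-\delta)MC_F)^{1/(1-\delta)}$,
\begin{equation}\label{sup}
 1+\|u\|_{\infty,\alpha}\lesssim e^{\lambda(t-s)}(|u_s|_\alpha+N^\theta).
\end{equation}
Next, \eqref{mild} can be written as
\begin{equation}\label{rem}
 R_{a,b}=(U_{b,a}-\Id)u_a+\int_a^bU_{b,r}F(r,u_r)\dd r
 +(U_{b,a}-\Id)g_aX_{a,b}+U_{b,a}g'_a\X_{a,b}+Q_{a,b}.
\end{equation}
Let $i\in\{1,2\}$. By (A), (F), \eqref{bdd} and \eqref{sub}, the
$E_{\alpha-i\gamma}$-norms of these five terms are, in order, $\lesssim$
\[
 \|u\|_{\infty,\alpha}h^{i\gamma},\quad
 (1+\|u\|_{\infty,\alpha})h^{\min\{1,\,1-\delta+i\gamma\}},\quad
 h^{i\gamma+\gamma-\sigma},\quad
 h^{\min\{2\gamma,\,i\gamma+\gamma-\sigma\}},\quad N^\theta h^{i\gamma}.
\]
Every exponent of $h$ is at least $i\gamma$. Hence
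$N\lesssim\|u\|_{\infty,\alpha}+N^\theta$, and \eqref{sup} gives
\[
 N\le H(|u_s|_\alpha+N^\theta),\qquad H:=c\,(B(1+t-s))^c\,e^{\lambda(t-s)}\ge1.
\]
Thus $N\le2H|u_s|_\alpha$ or $N\le2HN^\theta$. In both cases
$N\le(2H)^{1/(1-\theta)}(1+|u_s|_\alpha)$. Since $1+t-s\le e^{t-s}$ and
$\lambda\le c\Lambda$, this proves \eqref{main}.
\end{proof}

\subsection{The explicit constants}
We now recover \cite[Lemma 4.2]{BGS25}. Its statement involves
$\nu:=\min\{1-2\gamma,1-\delta,\gamma-\sigma\}$ and
\[
 \Phi_1:=C_F+C_G\rho^2+C_G\rho,\qquad \Phi_2:=\max\{1,C_G\rho\},\qquad
 \Phi_3:=C_F+C_G\rho^2 .
\]

\begin{corollary}[Mild rough Gronwall inequality]\label{cor:BGS}
Assume {\rm(A)}, {\rm(F)} and {\rm(G)}. There is $C>1$, depending only on
$M,\gamma,\sigma,\delta$ and $d$, such that for every step size
$\kappa\in(0,\frac12]$ with $C\kappa^\nu\Phi_3<1$, every solution of \eqref{eq}
on $[s,t]$ satisfies
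\begin{equation}\label{BGS}
 \|u,G(\cdot,u)\|_{\cD}\le C_1\,\rho\,
 \big(1+|u_s|_\alpha+|G(s,u_s)|_{\alpha-\gamma}\big)\,e^{C_2(t-s)},
\end{equation}
where
\[
 C_1:=e^{C_2}\max\left\{\frac{1-C\kappa^\nu\Phi_3}{2C\Phi_2-1+C\kappa^\nu\Phi_3},
 \frac{(1-C\kappa^\nu\Phi_3)C\Phi_1}{(2C\Phi_2-1+C\kappa^\nu\Phi_3)^2}\right\},
 \qquad
 C_2:=\frac1\kappa\ln\frac{2C\Phi_2}{1-C\kappa^\nu\Phi_3}.
\]
\end{corollary}
\begin{proof}
Take $C:=e^{4c}$ with $c$ from Theorem~\ref{thm:main}. From
$\Phi_3<\kappa^{-\nu}\le\kappa^{-(1-\delta)}$ we get $B\le2/\kappa$ and
$\Lambda\le2/\kappa$. Put $q:=2C\Phi_2/(1-C\kappa^\nu\Phi_3)\ge e^{4c}$. The
first entry of the maximum equals $1/(q-1)$. Therefore
\[
 C_1\ge q^{1/\kappa-1}\ge e^{2c/\kappa}\ge e^{cB}\ge cB^c,\qquad
 C_2\ge4c/\kappa\ge c\Lambda ,
\]
and \eqref{main} implies \eqref{BGS}.
\end{proof}

\begin{remark}
No upper bound on $\kappa$ is displayed in \cite{BGS25}. If $C_F+C_G\ge1$, which
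can be arranged by enlarging these bounds, then $C\kappa^\nu\Phi_3<1$ already
forces $\kappa<1/C<\frac12$. For smaller constants a bound is implicit in
\cite{BGS25}, where $\kappa$ is the length of the intervals in a short-time
estimate. Our proof allows any $\kappa_0<1$ in place of $\frac12$, with
$C:=e^{2c/(1-\kappa_0)}$.

This range cannot be enlarged to all $\kappa<1$. Take $F=G=0$, $\mathbf X=0$,
the Dirichlet Laplacian $A$ on $L^2(0,1)$, an eigenfunction $Au_0=-\omega u_0$
and $[s,t]=[0,1/\omega]$. The left side of \eqref{BGS} is at least
$(3-2/e)|u_0|_\alpha$. For fixed $|u_0|_\alpha$, the right side tends to
$\frac{2C}{2C-1}(1+|u_0|_\alpha)$ as $\kappa\uparrow1$ and $\omega\to\infty$.
Since $\frac{2C}{2C-1}<2<3-2/e$, the inequality fails for large $|u_0|_\alpha$,
whatever $C>1$ is.
\end{remark}

\section{An application. Linearization and integrable bounds}\label{sec:app}

\subsection{The linearized equation}
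The diffusion coefficient of the linearized equation is unbounded, so the
geometric mean is not available. Instead, Lemma~\ref{lem:sew} with
nonconstant $K$ reduces the problem to Lemma~\ref{lem:henry}.

In this subsection we also assume, as in \cite[Section 4.2]{BGS25}, that (G)
holds with one more derivative, and that $F(r,\cdot)$ is differentiable with
$\|\D F\|_{\mathcal L(E_\alpha;E_{\alpha-\delta})}\le C_F$. Let $u$ solve
\eqref{eq}, put $L_r:=\D G(r,u_r)$, and let $v$ solve
\[
 \mathrm{d}v_r=[A(r)v_r+\D F(r,u_r)v_r]\dd r+L_rv_r\dd\mathbf X_r .
\]
This is meant as in Definition~\ref{def:sol}, with $(g,g')$ replaced by
\[
 y_r:=L_rv_r,\qquad y'_r:=\D^2G(r,u_r)(g_r,v_r)+L_ry_r .
\]

\begin{proposition}\label{prop:lin}
If $t-s\le1$, then
$\|v,y\|_{\cD}\le|v_s|_\alpha\exp\big(c(\rho+|u_s|_\alpha)^c\big)$, where $c$ may
now also depend on $C_F$ and $C_G$.
\end{proposition}
\begin{proof}
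Here $\lesssim$ hides a factor $c(\rho+|u_s|_\alpha)^c$, so $N\lesssim1$ by
Theorem~\ref{thm:main}. Let $V(b)$ be the sum of $\|v\|_{\infty,\alpha}$,
$[R^v]_{\gamma,\alpha-\gamma}$ and $[R^v]_{2\gamma,\alpha-2\gamma}$, taken over
$[s,b]$. In place of \eqref{bdd} we have
$|y_r|_{\alpha-\sigma}+|y'_r|_{\alpha-\gamma-\sigma}\lesssim|v_r|_\alpha$. As in
Step 1, the product rule gives successively
\[
 |v_b-v_a|_{\alpha-\gamma},\quad|y_b-y_a|_{\alpha-\gamma-\sigma},\quad
 |y'_b-y'_a|_\beta\ \lesssim\ V(b)h^\gamma .
\]
In particular $\|v,y\|_{\cD}\lesssim V(t)$. Furthermore,
\[
 y_b-y_a-y'_aX_{a,b}=\big[L_b-L_a-\D^2G(a,u_a)(g_aX_{a,b},\cdot)\big]v_a
 +(L_b-L_a)(v_b-v_a)+L_aR^v_{a,b}.
\]
This is $\lesssim V(b)h^{2\gamma}$ in $E_\beta$, where the bracket is treated
like the second bound in \eqref{taylor}, with $\D G$ in place of $G$.

Identity \eqref{defect} for $(y,y')$ involves $v$ only up to time $m$. It gives
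$|\Delta_{a,m,b}|_\beta\lesssim V(m)h^{3\gamma}$. By Lemma~\ref{lem:sew} with
$\mu=3\gamma$, we obtain $|Q_{a,b}|_{\alpha-i\gamma}\lesssim h^{i\gamma}I(b)$,
where
\[
 I(b):=\int_s^b(b-r)^{\varepsilon-1}V(r)\dd r,\qquad
 \varepsilon:=\min\{\gamma-\sigma,1-\delta\}.
\]
The function $I$ is nondecreasing because $V$ is. As in Step 3, the mild formula
gives $|v_b|_\alpha\lesssim|v_s|_\alpha+I(b)$, and the analogue of \eqref{rem}
gives
\[
 |R^v_{a,b}|_{\alpha-i\gamma}\lesssim
 h^{i\gamma}\Big(\sup_{r\in[s,b]}|v_r|_\alpha+I(b)\Big),\qquad i=1,2.
\]
Hence $V(b)\lesssim|v_s|_\alpha+I(b)$, and Lemma~\ref{lem:henry} applies.
\end{proof}

\subsection{Integrable bounds}
Now let $\mathbf X$ and $u_s$ be random.

\begin{corollary}\label{cor:mom}
Assume {\rm(A)}, {\rm(F)} and {\rm(G)}, and let
$\rho,|u_s|_\alpha\in\bigcap_{p\ge1}L^p(\Omega)$. Then $\|u,G(\cdot,u)\|_{\cD}$
is bounded by a random variable with moments of all orders. In the setting of
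Proposition~\ref{prop:lin}, the same is true of
$\sup_{s\le a\le b\le t}\log^+\|\psi_{b,a}\|_{\mathcal L(E_\alpha)}$, where
$\psi_{b,a}:v_a\mapsto v_b$ is the linearized flow.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the first quantity is bounded by a polynomial in
$\rho$ and $|u_s|_\alpha$, and therefore so is every $|u_a|_\alpha$.
Proposition~\ref{prop:lin} on $[a,b]$ then bounds the second quantity by such a
polynomial.
\end{proof}

\begin{remark}
The condition on $\rho$ holds for the Gaussian rough paths of
\cite[Theorem 10.4]{FH20}. The first assertion thus gives the integrable bound of
\cite[Section 3.3]{BGS25} without the Cameron--Martin condition, and for all
$\sigma<\gamma$ rather than $\sigma<\frac{1-\gamma}2$. The second is the
integrability condition for the multiplicative ergodic theorem in
\cite[Section 5.2]{BGS25}. It concerns the logarithm of $\|\psi_{b,a}\|$, and we
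make no claim about moments of $\|\psi_{b,a}\|$ itself.
\end{remark}

\begin{thebibliography}{DGHT19}
\bibitem[BGS25]{BGS25} A.~Blessing Neam\c tu, M.~Ghani Varzaneh and T.~Seitz.
A mild rough Gronwall lemma with applications to non-autonomous evolution
equations. arXiv:2503.03628.
\bibitem[BGV25]{BGV25} A.~Blessing Neam\c tu and M.~Ghani Varzaneh. An integrable
bound for semilinear rough partial differential equations with unbounded
diffusion coefficients. arXiv:2503.04415.
\bibitem[CFW24]{CFW24} A.~Chandra, G.~de Lima Feltes and H.~Weber. A priori
bounds for 2-d generalised parabolic Anderson model. arXiv:2402.05544.
\bibitem[CLL13]{CLL13} T.~Cass, C.~Litterer and T.~Lyons. Integrability and tail
estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41, 2013.
\bibitem[DGHT19]{DGHT19} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel.
A priori estimates for rough PDEs with application to rough conservation laws.
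\emph{J. Funct. Anal.} 276, 2019.
\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}.
Second edition, Springer, 2020.
\bibitem[GG22]{GG22} L.~Galeati and M.~Gerencs\'er. Solution theory of fractional
SDEs in complete subcritical regimes. arXiv:2207.03475.
\bibitem[GH19]{GH19} A.~Gerasimovi\v cs and M.~Hairer. H\"ormander's theorem for
semilinear SPDEs. \emph{Electron. J. Probab.} 24, 2019.
\bibitem[GHN21]{GHN21} A.~Gerasimovi\v cs, A.~Hocquet and T.~Nilssen.
Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma.
\emph{J. Funct. Anal.} 281, 2021.
\bibitem[GT10]{GT10} M.~Gubinelli and S.~Tindel. Rough evolution equations.
\emph{Ann. Probab.} 38, 2010.
\bibitem[GVR25]{GVR25} M.~Ghani Varzaneh and S.~Riedel. An integrable bound for
rough stochastic partial differential equations with applications to invariant
manifolds and stability. arXiv:2307.01679.
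\bibitem[Hen81]{Hen81} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic
Equations}. Lecture Notes in Mathematics 840, Springer, 1981.
\bibitem[HN22]{HN22} R.~Hesse and A.~Neam\c tu. Global solutions for semilinear
rough partial differential equations. arXiv:2107.13342.
\bibitem[SZZ24]{SZZ24} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for 2D
generalized parabolic Anderson model via paracontrolled calculus.
arXiv:2402.19137.
\end{thebibliography}
\end{document}
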